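\documentclass[reqno]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\as}{\overset{a.s.}\longrightarrow}

\begin{document}

\title[A short proof of the CLT for multicolor urns]{A short proof of the central limit theorem\\for urns with dominated colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a randomly reinforced urn with $d$ colors, whose
reinforcements are bounded and independent over time, with laws that
may change from draw to draw. The first $d_0$ colors have a common
mean reinforcement, which asymptotically exceeds that of the others.
Berti, Crimaldi, Pratelli and Rigo proved a stable CLT for the
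composition of such an urn and for the frequencies of the draws, both
computed within the first $d_0$ colors. We give a short,
self-contained proof of their theorem under the original assumptions.
The limit proportions come from one supermartingale, and the two
Gaussian limits come from one variance formula and one elementary
estimate of characteristic functions. No martingale CLT is quoted.
For the composition, the proof gives almost sure conditional
convergence, which is stronger than the original conclusion.
\end{abstract}

\maketitle

\section{The problem}\label{prob}

Start with an urn holding $a_j>0$ balls of color $j$, for
$j=1,\ldots,d$ and $d\geq 2$. Balls are drawn one at a time. Write
$X_{n,j}=1$ if the $n$-th ball has color $j$, and $X_{n,j}=0$
otherwise. In the first case, the ball goes back into the urn along
with $A_{n,j}\geq 0$ new balls of its color. After $n$ draws, the urn
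is described by
\begin{equation*}
N_{n,j}=a_j+\sum_{k=1}^nX_{k,j}A_{k,j},\quad
S_n=\sum_{i=1}^dN_{n,i},\quad Z_{n,j}=\frac{N_{n,j}}{S_n}.
\end{equation*}

Suppose that colors $1,\ldots,d_0$ have the same mean reinforcement
and that the other colors, called {\em dominated}, have
asymptotically smaller means. Counting only the first group, put
\begin{equation*}
S_n^*=\sum_{i\leq d_0}N_{n,i},\quad X_n^*=\sum_{i\leq
d_0}X_{n,i},\quad T_n=1+\sum_{k=1}^nX_k^*,
\end{equation*}
and, for $j\leq d_0$,
\begin{equation*}
Z_{n,j}^*=\frac{N_{n,j}}{S_n^*},\quad
M_{n,j}^*=\frac{1}{T_n}\sum_{k=1}^nX_{k,j}.
\end{equation*}
The task is to show that $Z_{n,j}$ has an a.s.\ limit $Z_{(j)}$, and
that
\begin{equation*}
C_{n,j}^*=\sqrt{n}\,\bigl(M_{n,j}^*-Z_{n,j}^*\bigr)\quad\text{and}\quad
D_{n,j}^*=\sqrt{n}\,\bigl(Z_{n,j}^*-Z_{(j)}\bigr)
\end{equation*}
converge jointly to a product of Gaussian kernels. This was done by
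Berti, Crimaldi, Pratelli and Rigo in Theorem 4 of \cite{BCPR10}. (We
use the numbering of the arXiv version of July 2009.) Our purpose is
to reach the same conclusion by simpler means.

\section{Motivations}\label{mot}

The proof in \cite{BCPR10} has three parts. The a.s.\ limits are
obtained from two supermartingales involving fractional powers of
$S_n^*$, together with separate drift and variance estimates for
$Z_{n,j}$ and for $\log(Z_{n,j}/Z_{n,1})$, based on a criterion of
\cite{PV}. The limit of $D_{n,j}^*$ is obtained by extending a
theorem of \cite{CLP} on martingale tails to sequences with a small
drift. The limit of $C_{n,j}^*$ requires a second CLT, for martingale
arrays \cite{HH}. Both CLT's are checked through sums of squared
increments, by a law of large numbers from \cite{BCPR11}, and for
$C_{n,j}^*$ a long calculation is left to the reader.

Two observations remove most of this work. First, if $\beta$ bounds
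the reinforcements, $j\leq d_0$ and $i\neq j$, the ratio
\begin{equation*}
\frac{N_{n,i}}{N_{n,j}-\beta}
\end{equation*}
is eventually a supermartingale. The shift by $\beta$ absorbs the
second order term, so there is no remainder to sum. This gives at
once the existence of $Z_{(j)}$, its positivity, and the decay of the
dominated colors.

Second, $Z_{n,j}^*$ and $T_n(M_{n,j}^*-Z_{n,j}^*)$ have increments of
the same algebraic form. Up to pathwise negligible terms, both
statistics are sums of {\em bounded} martingale differences with
deterministic weights, and a single formula shows that the {\em
conditional} variances converge. For such sums, the CLT follows from
a Taylor expansion and a telescoping identity.

Some ingredients are borrowed. The summation by parts behind
\eqref{incr} below is that of \cite{BCPR10}. Supermartingales built
on ratios of counts are a familiar tool; see \cite{BCPR10} and
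\cite{PV}. The closest to ours is in Lemma 4.2 of \cite{ZHCC08}, where
$1/N_{n,j}$ is multiplied by an exponential compensator containing a
second order term. We use the same kind of compensator, and the shift
disposes of that term. Proposition \ref{clt} is an easy instance of
known martingale limit theory \cite{C}, \cite{CLP}, \cite{HH}, and we
prove it by the classical replacement method of Lindeberg and L\'evy.

To our knowledge, the argument of \cite{BCPR10} is the only earlier
one that covers all the assumptions of the theorem. Remark 10 of that
paper gives a shortcut for $C_{n,j}^*$ when the leading mean does not
depend on $n$, and \cite{BCPR11} treats $d_0=d$. For reinforcement
laws that do not depend on time, almost sure conditional CLT's are in
\cite{AMS}, \cite{C} and \cite{Z} (two colors) and in \cite{SFP}
(possibly infinitely many colors, some of them dominated). Exact
growth rates are studied in \cite{MF} and \cite{ZHCC14}.

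Section \ref{prel} fixes the modes of convergence, and Section
\ref{res} states the results. The CLT is proved in Section
\ref{proofs}, and the a.s.\ limits in the Appendix.

\section{Stable convergence}\label{prel}

All random variables are defined on $(\Omega,\mathcal{A},P)$. A {\em
kernel} $K$ is a random probability measure, here on $\mathbb{R}$ or
$\mathbb{R}^2$, and $K(f)$ stands for $\int f\,dK$. For a random
variable $V\geq 0$, the centered Gaussian kernel with variance $V$ is
written $\Nor(0,V)$, with $\Nor(0,0)=\delta_0$. Given
sub-$\sigma$-fields $\mathcal{F}_n$, one says that $L_n\rightarrow K$
\begin{itemize}
\item {\em stably}, if $E\{I_Hf(L_n)\}\rightarrow E\{I_HK(f)\}$ for
every $H\in\mathcal{A}$ and every bounded continuous $f$;
\item {\em $(\mathcal{F}_n)$-stably in strong sense} \cite{CLP}, if
$E(f(L_n)\mid\mathcal{F}_n)\rightarrow K(f)$ in probability for every
bounded continuous $f$;
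\item {\em a.s.\ conditionally given $(\mathcal{F}_n)$} \cite{C}, if,
with probability one, the conditional law of $L_n$ given
$\mathcal{F}_n$ converges weakly to $K$.
\end{itemize}
The third property implies the second.

We always compute conditional characteristic functions from regular
conditional laws, so that they are continuous in their argument $t$.
The bounds on them given below then hold, off one null set, for all
rational $t$ and hence for all $t$. Thus L\'evy's continuity theorem
can be applied pathwise.

In the rest of this section, $(\G_n)$ is a filtration,
$\G_\infty=\sigma(\cup_n\G_n)$, and $(r_n)$ is a nondecreasing
sequence of nonnegative integers tending to infinity. The next two
lemmas are essentially known; compare Theorem 2 of \cite{BD} and
Lemma 1 of \cite{BCPR11}. We include their proofs.

\begin{lem}\label{small}
If the $F_n$ are uniformly bounded and $F_n\as 0$, then
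$E(F_n\mid\G_{r_n})\as 0$. Consequently, a.s.\ conditional
convergence of real random variables given $(\G_{r_n})$ is preserved
by adding a term $\epsilon_n\as 0$.
\end{lem}

\begin{proof}
The sequence $E(\sup_{k\geq n}\abs{F_k}\mid\G_{r_n})$ is a
nonnegative supermartingale whose mean tends to $0$, so it tends to
$0$ a.s. Adding $\epsilon_n$ changes the conditional characteristic
function at $t$ by at most
$(2+\abs{t})\,E(1\wedge\abs{\epsilon_n}\mid\G_{r_n})$.
\end{proof}

\begin{lem}\label{joint}
Let $C_n$ and $D_n$ be real random variables, measurable with respect
to $\G_n$ and $\G_\infty$ respectively. If $C_n\rightarrow K$
$(\G_{r_n})$-stably in strong sense and $D_n\rightarrow K'$
$(\G_n)$-stably in strong sense, then $(C_n,D_n)\rightarrow K\times
K'$ stably.
\end{lem}

\begin{proof}
For bounded $\eta$ and uniformly bounded $\G_\infty$-measurable
$F_n$, martingale convergence gives
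\begin{equation*}
E\bigl\{\eta\,\bigl(F_n-E(F_n\mid\G_{r_n})\bigr)\bigr\}
=E\bigl\{F_n\,\bigl(E(\eta\mid\G_\infty)-E(\eta\mid\G_{r_n})\bigr)\bigr\}\longrightarrow 0.
\end{equation*}
Take $H\in\mathcal{A}$, $f(x)=e^{\ii sx}$ and $g(x)=e^{\ii tx}$. Use
this fact twice, the first time with $n$ in place of $r_n$:
\begin{align*}
E\{I_Hf(C_n)\,g(D_n)\}&=E\{I_Hf(C_n)\,E(g(D_n)\mid\G_n)\}+o(1)\\
&=E\{I_HK'(g)\,f(C_n)\}+o(1)\\
&=E\{I_HK'(g)\,E(f(C_n)\mid\G_{r_n})\}+o(1).
\end{align*}
The last expression tends to $E\{I_HK(f)K'(g)\}$. Now apply the
continuity theorem under $P(\cdot\mid H)$.
\end{proof}

We shall also use two textbook facts, L\'evy's form of the
Borel--Cantelli lemma and the strong law for bounded martingale
differences; see Chapter 2 of \cite{HH}. If $(\zeta_k)$ is adapted,
nonnegative and uniformly bounded, then, almost surely,
\begin{gather}
\sum_k\zeta_k=\infty\quad\Longleftrightarrow\quad\sum_kE(\zeta_k\mid\G_{k-1})=\infty,\label{bc}\\
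\frac{1}{n}\sum_{k=1}^n\bigl\{\zeta_k-E(\zeta_k\mid\G_{k-1})\bigr\}\longrightarrow 0.\label{lln}
\end{gather}

\section{Main results}\label{res}

We return to the urn of Section \ref{prob}. Let $\G_0$ be trivial,
and let $\G_n$ be generated by the $X_{k,j}$ and $A_{k,j}$ with
$k\leq n$ and $j\leq d$. The assumptions are those of \cite{BCPR10}.
For some constant $\beta$ and all $n\geq 1$ and $j\leq d$,
\begin{gather}\label{model}
X_{n,j}\in\{0,1\},\quad\sum_{i=1}^dX_{n,i}=1,\quad
P(X_{n,j}=1\mid\G_{n-1})=Z_{n-1,j}\ \text{ a.s.},\\
0\leq A_{n,j}\leq\beta,\quad (A_{n,i})_{i\leq d}\text{ is independent
of }\G_{n-1}\vee\sigma(X_{n,i}:i\leq d).\notag
\end{gather}
Moreover, for some $d_0\in\{1,\ldots,d\}$,
\begin{gather}\label{means}
EA_{n,j}=EA_{n,1}\text{ for all }n\quad\text{and}\quad
EA_{n,j}^2\longrightarrow q_j,\quad\text{for each }j\leq d_0,\\
EA_{n,1}\longrightarrow
m>\lambda_0:=\max_{i>d_0}\,\limsup_nEA_{n,i},\notag
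\end{gather}
where $\lambda_0=0$ if $d_0=d$. In particular, $\beta\geq m>0$. All
conditional moments below are computed from the following consequence
of \eqref{model}: for bounded Borel $h$ on $[0,\beta]$,
\begin{equation}\label{basic}
E\bigl(X_{n,i}\,h(A_{n,i})\mid\G_{n-1}\bigr)=Z_{n-1,i}\,Eh(A_{n,i}).
\end{equation}

The first order behavior of the urn is as follows. The statement
contains Lemma 3 of \cite{BCPR10}; the new proof is in the Appendix.

\begin{lem}\label{first}
Assume \eqref{model}-\eqref{means}. For each $j\leq d_0$, there is a
random variable $Z_{(j)}$, a.s.\ positive, such that $Z_{n,j}\as
Z_{(j)}$. For $i>d_0$ and $\lambda>\lambda_0/m$, one has
$n^{1-\lambda}Z_{n,i}\as 0$. Finally,
\begin{equation*}
\frac{T_n}{n}\as 1,\quad\frac{S_n^*}{n}\as m,\quad\frac{S_n}{n}\as m.
\end{equation*}
\end{lem}

It follows that $\sum_{j\leq d_0}Z_{(j)}=1$ a.s.\ and $Z_{n,j}^*\as
Z_{(j)}$. We can now state the theorem of Berti, Crimaldi, Pratelli
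and Rigo, with a stronger mode of convergence for $D_{n,j}^*$.

\begin{thm}\label{main}
Assume \eqref{model}-\eqref{means}, fix $j\leq d_0$, and set
\begin{gather*}
V_j=\frac{Z_{(j)}}{m^2}\,\Bigl\{q_j\,(1-Z_{(j)})^2+Z_{(j)}\sum_{i\leq
d_0,\,i\neq j}q_i\,Z_{(i)}\Bigr\},\quad U_j=V_j-Z_{(j)}(1-Z_{(j)}).
\end{gather*}
Then $D_{n,j}^*\rightarrow\Nor(0,V_j)$ a.s.\ conditionally given
$(\G_n)$, and hence $(\G_n)$-stably in strong sense. Moreover,
\begin{equation*}
(C_{n,j}^*,\,D_{n,j}^*)\longrightarrow\Nor(0,U_j)\times\Nor(0,V_j)\quad\text{stably},
\end{equation*}
and in particular $C_{n,j}^*\rightarrow\Nor(0,U_j)$ stably.
\end{thm}

If the dominated colors are weak enough, they need not be left out of
the counts. This is Corollary 5 of \cite{BCPR10}, and we deduce it
along the same lines.

\begin{cor}\label{unstar}
If also $2\lambda_0<m$, Theorem \ref{main} remains true with
$C_{n,j}^*$ and $D_{n,j}^*$ replaced by $\sqrt{n}\,(M_{n,j}-Z_{n,j})$
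and $\sqrt{n}\,(Z_{n,j}-Z_{(j)})$, where
$M_{n,j}=\frac{1}{n}\sum_{k=1}^nX_{k,j}$.
\end{cor}

\begin{proof}
By Lemma \ref{first}, $\sum_{i>d_0}Z_{n,i}=o(n^{-\alpha})$ a.s.\ for
some $\alpha>1/2$. By \eqref{bc}, then,
$\sum_k(1-X_k^*)/\sqrt{k}<\infty$ a.s., and Kronecker's lemma gives
$n-T_n=o(\sqrt{n})$ a.s. So both
\begin{equation*}
Z_{n,j}^*-Z_{n,j}=Z_{n,j}^*\sum_{i>d_0}Z_{n,i}\quad\text{and}\quad
M_{n,j}^*-M_{n,j}=M_{n,j}^*\,\frac{n-T_n}{n}
\end{equation*}
are $o(n^{-1/2})$ a.s. Apply Lemma \ref{small} and Slutsky's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

One general statement serves for both statistics. In it, $(\G_n)$ and
$(r_n)$ are as in Section \ref{prel}.

\begin{prop}\label{clt}
Let $(Y_k)$ be real, adapted and uniformly bounded, with
\begin{equation*}
E(Y_k\mid\G_{k-1})=0\quad\text{and}\quad v_k:=E(Y_k^2\mid\G_{k-1})\as V.
\end{equation*}
For each $n$, let $(w_{n,k}:k>r_n)$ be a square summable sequence of
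real constants. If $s_n:=\sum_kw_{n,k}^2\rightarrow 1$ and
$\sup_k\abs{w_{n,k}}\rightarrow 0$, then
\begin{equation*}
W_n:=\sum_{k>r_n}w_{n,k}Y_k\longrightarrow\Nor(0,V)\quad\text{a.s.\
conditionally given }(\G_{r_n}).
\end{equation*}
\end{prop}

\begin{proof}
The series converges a.s., since its partial sums form a martingale
bounded in $L^2$. By scaling, assume $\abs{Y_k}\leq 1$. Fix $n$ and
$t$, and write $r=r_n$, $u_k=t\,w_{n,k}$ and $v=v_{r+1}$. Note that
$v$ is $\G_r$-measurable and $0\leq v\leq 1$. The sequence
\begin{equation*}
\Phi_k=\exp\Bigl\{\ii\sum_{r<l\leq
k}u_lY_l-\frac{v}{2}\sum_{l>k}u_l^2\Bigr\},\quad k\geq r,
\end{equation*}
starts at $\Phi_r=e^{-t^2s_nv/2}$ and converges boundedly to $e^{\ii
tW_n}$. Its increment $\Phi_k-\Phi_{k-1}$ equals $e^{\ii
u_kY_k}-e^{-vu_k^2/2}$ times a $\G_{k-1}$-measurable factor of
modulus at most $1$. By Taylor's formula, and since $0\leq
e^{-x}-1+x\leq x^{3/2}$ for $x\geq 0$,
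\begin{equation*}
\Abs{E(e^{\ii u_kY_k}\mid\G_{k-1})-1+\frac{v_ku_k^2}{2}}\leq\frac{\abs{u_k}^3}{6},\qquad
\Abs{e^{-vu_k^2/2}-1+\frac{vu_k^2}{2}}\leq\frac{\abs{u_k}^3}{2}.
\end{equation*}
Hence $\abs{E(\Phi_k-\Phi_{k-1}\mid\G_{k-1})}\leq
u_k^2\,(\abs{v_k-v}+\abs{u_k})$. Conditioning on $\G_r$ and summing
over $k>r$, we get
\begin{equation*}
\Abs{E(e^{\ii tW_n}\mid\G_r)-e^{-t^2s_nv/2}}\leq
t^2s_n\Bigl\{E\bigl(\sup_{k>r}\abs{v_k-v}\mid\G_r\bigr)+\abs{t}\,\sup_k\abs{w_{n,k}}\Bigr\}.
\end{equation*}
Let $n\rightarrow\infty$. Off a null set not depending on $t$, the
right side tends to $0$ by Lemma \ref{small}, and
$s_nv_{r_n+1}\rightarrow V$. The continuity theorem ends the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Keep $j\leq d_0$ fixed and put
\begin{equation*}
B_k=\sum_{i\leq d_0}X_{k,i}A_{k,i},\quad
\xi_k=X_{k,j}-Z_{k-1,j}^*X_k^*,\quad
\Delta_n=\sum_{k=1}^nX_{k,j}-T_nZ_{n,j}^*.
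\end{equation*}
Thus $C_{n,j}^*=(n/T_n)\,\Delta_n/\sqrt{n}$.

\vspace{0.2cm}

{\bf (i) The increments.}

\noindent At time $k$, the count $N_{k-1,j}$ increases by
$X_{k,j}B_k$, and $S_{k-1}^*$ increases by $X_k^*B_k$. Therefore
\begin{equation}\label{incr}
\begin{gathered}
Z_{k,j}^*-Z_{k-1,j}^*=\frac{N_{k,j}-Z_{k-1,j}^*S_k^*}{S_k^*}=\frac{B_k}{S_k^*}\,\xi_k,\\
\Delta_k-\Delta_{k-1}=\xi_k-T_k\,(Z_{k,j}^*-Z_{k-1,j}^*)=\Bigl(1-\frac{T_k}{S_k^*}\,B_k\Bigr)\,\xi_k.
\end{gathered}
\end{equation}
To have bounded, $\G_{k-1}$-measurable coefficients, define
\begin{gather*}
b_k=\frac{k}{S_{k-1}^*}\wedge\frac{2}{m},\qquad
c_k=\frac{T_{k-1}}{S_{k-1}^*}\wedge\frac{2}{m},\\
Y_k=b_kB_k\,\xi_k,\qquad Y_k'=(1-c_kB_k)\,\xi_k.
\end{gather*}
By Lemma \ref{first}, almost surely, $b_k$ and $c_k$ tend to $1/m$
and the truncations are eventually inactive. Since $T_k$ and $S_k^*$
have bounded increments, it follows that $k/S_k^*=b_k+O(1/k)$ and
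$T_k/S_k^*=c_k+O(1/k)$ a.s. Here and below, the constant in
$O(\cdot)$ may depend on the sample point. Sum the first line of
\eqref{incr} over $k>n$ and the second over $k\leq n$. As
$\abs{\xi_k}\leq 1$ and $0\leq B_k\leq\beta$, this gives, almost
surely,
\begin{equation}\label{repr}
D_{n,j}^*=-\sum_{k>n}\frac{\sqrt{n}}{k}\,Y_k+O(n^{-1/2}),\qquad
\Delta_n=\sum_{k=1}^nY_k'+O(\log n).
\end{equation}

\vspace{0.2cm}

{\bf (ii) The conditional moments.}

\noindent The variables $Y_k$ and $Y_k'$ are uniformly bounded, and
each has the form
\begin{equation*}
Y=(a+bB_k)\,\xi_k=\sum_{i\leq
d_0}X_{k,i}\,(a+bA_{k,i})\,(\delta_{ij}-Z_{k-1,j}^*),
\end{equation*}
where $a$ and $b$ are bounded and $\G_{k-1}$-measurable and
$\delta_{ij}$ is Kronecker's symbol. At most one term of the sum is
nonzero. By \eqref{basic} and the equality of the first $d_0$ means,
\begin{align*}
E(Y\mid\G_{k-1})&=(a+b\,EA_{k,1})\,\Bigl(Z_{k-1,j}-Z_{k-1,j}^*\,\frac{S_{k-1}^*}{S_{k-1}}\Bigr)=0,\\
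E(Y^2\mid\G_{k-1})&=\sum_{i\leq
d_0}Z_{k-1,i}\,(\delta_{ij}-Z_{k-1,j}^*)^2\,\bigl(a^2+2ab\,EA_{k,1}+b^2EA_{k,i}^2\bigr).
\end{align*}
The last factor tends a.s.\ to $q_i/m^2$ when $(a,b)=(0,b_k)$, and to
$q_i/m^2-1$ when $(a,b)=(1,-c_k)$. Moreover,
\begin{equation*}
\sum_{i\leq d_0}Z_{(i)}(\delta_{ij}-Z_{(j)})^2\,\frac{q_i}{m^2}=V_j,\qquad
\sum_{i\leq d_0}Z_{(i)}(\delta_{ij}-Z_{(j)})^2=Z_{(j)}(1-Z_{(j)}).
\end{equation*}
So Proposition \ref{clt} applies to $(Y_k)$ with $V=V_j$ and to
$(Y_k')$ with $V=U_j$.

\vspace{0.2cm}

{\bf (iii) The limits.}

\noindent For $(Y_k)$, take $r_n=n$ and $w_{n,k}=-\sqrt{n}/k$, so
that $s_n=n\sum_{k>n}k^{-2}\rightarrow 1$. By \eqref{repr},
Proposition \ref{clt} and Lemma \ref{small},
\begin{equation*}
D_{n,j}^*\longrightarrow\Nor(0,V_j)\quad\text{a.s.\ conditionally
given }(\G_n).
\end{equation*}
For $(Y_k')$, take $r_n=\lfloor n^{1/4}\rfloor$, with
$w_{n,k}=n^{-1/2}$ for $r_n<k\leq n$ and $w_{n,k}=0$ for $k>n$. The
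terms with $k\leq r_n$ contribute $O(n^{-1/4})$ to
$\Delta_n/\sqrt{n}$. Hence, in the same way,
\begin{equation*}
\Delta_n/\sqrt{n}\longrightarrow\Nor(0,U_j)\quad\text{a.s.\
conditionally given }(\G_{r_n}).
\end{equation*}
By Lemma \ref{joint},
$(\Delta_n/\sqrt{n},\,D_{n,j}^*)\rightarrow\Nor(0,U_j)\times\Nor(0,V_j)$
stably. Since $n/T_n\as 1$, Slutsky's lemma under each $P(\cdot\mid
H)$ lets us replace $\Delta_n/\sqrt{n}$ by $C_{n,j}^*$.
\end{proof}

\vspace{0.1cm}

\begin{center}{\bf APPENDIX}\end{center}

\vspace{0.1cm}

The shift used below is suggested by P\'olya's urn, where
$A_{n,j}=1$. There, once $N_{n,j}>1$, the ratio $N_{n,i}/(N_{n,j}-1)$
is the conditional mean of the odds $Z_{(i)}/Z_{(j)}$, and so it is a
martingale. With random reinforcement, the equality becomes an
inequality in the right direction.

\begin{proof}[{\bf Proof of Lemma \ref{first}}]
Fix $j\leq d_0$. Since $S_{k-1}\leq S_0+k\beta$, identity
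\eqref{basic} gives
\begin{equation*}
\sum_kE(X_{k,j}A_{k,j}\mid\G_{k-1})\geq\sum_k\frac{a_j\,EA_{k,j}}{S_0+k\beta}=\infty.
\end{equation*}
Thus $N_{n,j}\as\infty$, by \eqref{bc}.

Next, fix any color $i\neq j$ and an integer $p\geq 0$, and let
$H_p=\{N_{p,j}\geq 2\beta\}\in\G_p$. For $n\geq p$, put
\begin{equation*}
\rho_n=\frac{N_{n,i}}{N_{n,j}-\beta}\ \text{ on }H_p,\quad\rho_n=0\
\text{ off }H_p,\quad
\Gamma_n=\sum_{k=1}^n\frac{EA_{k,j}-EA_{k,i}}{S_{k-1}}.
\end{equation*}
Only one color is reinforced at each draw, and $A_{n,j}\leq\beta$.
So, on $H_p$ and for $n>p$,
\begin{align*}
\frac{\rho_n}{\rho_{n-1}}&=1+\frac{X_{n,i}A_{n,i}}{N_{n-1,i}}-\frac{X_{n,j}A_{n,j}}{N_{n-1,j}-\beta+A_{n,j}}\\
&\leq 1+\frac{X_{n,i}A_{n,i}}{N_{n-1,i}}-\frac{X_{n,j}A_{n,j}}{N_{n-1,j}}.
\end{align*}
By \eqref{basic}, the conditional mean of the last line given
$\G_{n-1}$ is
\begin{equation*}
1-(\Gamma_n-\Gamma_{n-1})\leq e^{-(\Gamma_n-\Gamma_{n-1})}.
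\end{equation*}
For each $n$, the variables $\rho_n$ and $\Gamma_n$ are bounded, and
$\Gamma_n$ is $\G_{n-1}$-measurable. Hence
$(e^{\Gamma_n}\rho_n:n\geq p)$ is a nonnegative supermartingale, and
it converges a.s. Since $N_{n,j}\as\infty$, the union of the $H_p$
has probability one, and
\begin{equation}\label{ratio}
e^{\Gamma_n}\,\frac{N_{n,i}}{N_{n,j}}\quad\text{has a finite limit
a.s.}
\end{equation}

If $i\leq d_0$, then $\Gamma_n=0$. If $i>d_0$, then
$\Gamma_n\rightarrow\infty$, because
$\liminf_k(EA_{k,j}-EA_{k,i})\geq m-\lambda_0>0$ and $S_{k-1}\leq
S_0+k\beta$. In the latter case, \eqref{ratio} gives $Z_{n,i}\leq
N_{n,i}/N_{n,j}\as 0$. In both cases $N_{n,i}/N_{n,j}$ has a finite
limit a.s., and so does
\begin{equation*}
\frac{1}{Z_{n,j}}=1+\sum_{i\neq j}\frac{N_{n,i}}{N_{n,j}}.
\end{equation*}
This proves that $Z_{n,j}\as Z_{(j)}>0$.

As the dominated proportions vanish, $S_n^*/S_n\as 1$. By
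\eqref{basic},
\begin{gather*}
E(T_k-T_{k-1}\mid\G_{k-1})=\frac{S_{k-1}^*}{S_{k-1}}\as 1,\\
E(S_k^*-S_{k-1}^*\mid\G_{k-1})=\frac{S_{k-1}^*}{S_{k-1}}\,EA_{k,1}\as m.
\end{gather*}
Now \eqref{lln} yields $T_n/n\as 1$ and $S_n^*/n\as m$, whence also
$S_n/n\as m$. For $i>d_0$, the last limit gives
$\liminf_n\Gamma_n/\log n\geq 1-\lambda_0/m$ a.s. Since
$Z_{n,i}=O(e^{-\Gamma_n})$ a.s.\ by \eqref{ratio}, we conclude that
$n^{1-\lambda}Z_{n,i}\as 0$ for every $\lambda>\lambda_0/m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} Aletti G., May C., Secchi P. (2009) A central limit
theorem, and related results, for a two-color randomly reinforced
urn, {\em Adv. Appl. Probab.}, 41, 829--844.

\bibitem{BCPR10} Berti P., Crimaldi I., Pratelli L., Rigo P. (2010)
Central limit theorems for multicolor urns with dominated colors,
{\em Stoch. Proc. Appl.}, 120, 1473--1491; arXiv:0907.0676.

\bibitem{BCPR11} Berti P., Crimaldi I., Pratelli L., Rigo P. (2011) A
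central limit theorem and its applications to multicolor randomly
reinforced urns, {\em J. Appl. Probab.}, 48, 527--546.

\bibitem{BD} Blackwell D., Dubins L.E. (1962) Merging of opinions
with increasing information, {\em Ann. Math. Statist.}, 33, 882--886.

\bibitem{C} Crimaldi I. (2009) An almost sure conditional convergence
result and an application to a generalized P\'olya urn, {\em Int.
Math. Forum}, 4, 1139--1156.

\bibitem{CLP} Crimaldi I., Letta G., Pratelli L. (2007) A strong form
of stable convergence, {\em S\'eminaire de Probabilit\'es XL},
Lecture Notes in Math., 1899, 203--225.

\bibitem{HH} Hall P., Heyde C.C. (1980) {\em Martingale limit theory
and its application}, Academic Press.

\bibitem{MF} May C., Flournoy N. (2009) Asymptotics in
response-adaptive designs generated by a two-color, randomly
reinforced urn, {\em Ann. Statist.}, 37, 1058--1078.

\bibitem{PV} Pemantle R., Volkov S. (1999) Vertex-reinforced random
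walk on $\mathbb{Z}$ has finite range, {\em Ann. Probab.}, 27,
1368--1388.

\bibitem{SFP} Sariev H., Fortini S., Petrone S. (2023) Infinite-color
randomly reinforced urns with dominant colors, {\em Bernoulli}, 29,
132--152.

\bibitem{Z} Zhang L.-X. (2014) A Gaussian process approximation for
two-color randomly reinforced urns, {\em Electron. J. Probab.}, 19,
no. 86, 1--19.

\bibitem{ZHCC08} Zhang L.-X., Hu F., Cheung S.H., Chan W.S. (2008)
Multi-color randomly reinforced urn for adaptive designs, preprint,
arXiv:0812.3699.

\bibitem{ZHCC14} Zhang L.-X., Hu F., Cheung S.H., Chan W.S. (2014)
Asymptotic properties of multicolor randomly reinforced P\'olya urns,
{\em Adv. Appl. Probab.}, 46, 585--602.

\end{thebibliography}

\end{document}
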